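# A short proof of finite-time blow-up for the porous media equation with a smooth source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Córdoba and Martínez-Zoroa proved that the two-dimensional incompressible porous media equation, with smooth compactly supported data and source, can blow up in finite time. We give a short, self-contained proof that uses only calculus and ordinary differential equations. It needs no singular integral estimates and no induction on derivative bounds for earlier layers. The source is smooth in space and time up to the blow-up time, and the velocity and pressure are compactly supported.

## 1. Introduction

The incompressible porous media (IPM) equation on $\mathbb R^2$ with source $F$ is
$$
\partial_t\rho+u\cdot\nabla\rho=F,\qquad u=-\nabla P-\rho e_2,\qquad \nabla\cdot u=0. \tag{1}
$$
As usual, $u$ is the $L^2$-orthogonal projection of $-\rho e_2$ onto divergence-free fields. We call a solution on $[0,1)$ *classical* if, on each $[0,T]$ with $T<1$, the density is $C^1$ in $(t,x)$ and bounded in $L^2$, and the velocity is bounded. This includes the usual Hölder and Sobolev well-posedness classes.

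**Theorem.** *There are a source $F\in C^\infty([0,1]\times\mathbb R^2)$ and a solution $\rho,u,P\in C^\infty([0,1)\times\mathbb R^2)$ of (1), all vanishing for $|x|\ge2$, such that*
$$
\lim_{t\to1}\partial_2\rho(t,0)=+\infty,\qquad \lim_{t\to1}\partial_1u_1(t,0)=+\infty .
$$
*In particular $\lim_{t\to1}\|\rho(t)\|_{C^1}=\infty$. This is the only classical solution with source $F$ and initial datum $\rho(0)\in C_c^\infty$.*

### Previous results

Córdoba and Martínez-Zoroa [1] proved $C^1$ blow-up with $\rho(t)\in C_c^\infty(\mathbb R^2)$ and a compactly supported source in $L^\infty_tC^\infty_x$. They superpose oscillating layers, each of which amplifies the next. Alpöge, Buckmaster and Coiculescu [2] reworked the construction on $\mathbb T^2$ and obtained a source that is smooth in space and time. Zheng [3] and Dai [4] then obtained blow-up on $\mathbb T^2$ without a source. That is a harder problem, which we do not treat; in [3] it requires in addition a mean-flow equation, Gevrey estimates and an exact nonlinear correction. Expositions of the layer method for other equations are given in [5, 6].

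The proofs in [1] and [2] share two laborious parts.

- The nonlocal velocity of a wave packet with a curved phase is expanded to arbitrary order, with remainder estimates.
- Each layer needs bounds on many derivatives of all earlier layers. These are handled by Taylor truncations in [1] and Fourier truncations in [2], together with an induction that waits until enough derivatives are controlled before it raises the order of approximation.

### What is new

The contribution of this paper is a proof in which neither part occurs.

1. We write $\rho=\Delta\phi$. Darcy's law then becomes a differential formula, so there is no nonlocal operator to expand.
2. Each layer of $\phi$ is exactly a cubic polynomial on the support of all later layers. The layers therefore interact only through an explicit closed ODE system, which we solve before constructing any layer. In suitable variables every term of its amplitude equation is nonnegative.
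3. The corrections to a layer come from a one-line Picard iteration, and they vanish on the support of later layers. The number of corrections in one layer thus affects no other layer. It is chosen at the very end, and no constant has to be tracked.

The theorem contains the main theorem of [1]. Because $u$ and $P$ are compactly supported, the same solution also gives the main theorem of [2] (see Section 6).

### Borrowed ideas

The amplification of a wave by a slightly tilted parent layer is due to [1]. So are the ideas of prescribing the layers at the final time, of correcting to increasing order, and of leaving the non-oscillating error in the source. The potential $\phi$ is familiar from convex integration for IPM [7]. Exact waves on affine flows go back to Kelvin; see [8]. The use of a periodic profile that leaves an exactly affine core for the next layer comes from the Boussinesq construction of Alpöge and Buckmaster [9], where the velocity equation is forced as well. Treating the phase as an independent variable is standard in geometric optics and is also done in [3], which proves blow-up of the same two derivatives. No result of these papers is used below.

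## 2. The equation in local form

For a smooth function $\phi(t,x)$, compactly supported in $x$, put
$$
\rho=\Delta\phi,\qquad u=U\phi:=(\partial_1\partial_2\phi,\,-\partial_1^2\phi),\qquad P=-\partial_2\phi. \tag{2}
$$
Then $\nabla\cdot u=0$ and $u=-\nabla P-\rho e_2$. So (1) holds with source
$$
E(\phi):=\partial_t\Delta\phi+U\phi\cdot\nabla\Delta\phi .
$$
We must find $\phi$ that blows up at $t=1$ while $E(\phi)$ stays smooth.

For a *slope* $s\in\mathbb R$ define
$$
\nu(s)=(s,1),\qquad \mu(s)=\frac{s}{1+s^2},\qquad m(s)=\mu(s)\,(1,-s),\qquad p_s(x)=\frac{(\nu(s)\cdot x)^3}{6|\nu(s)|^2}.
$$
Vectors are regarded as columns. Direct computation gives
$$
\Delta p_s=\nu(s)\cdot x,\qquad Up_s=(\nu(s)\cdot x)\,m(s),\qquad m(s)\cdot\nu(s')=\mu(s)(s'-s). \tag{3}
$$

Let $\delta_0>0$ be a small absolute constant, and set
$$
\delta_{n+1}=\delta_n^5,\qquad \varepsilon_n=\exp(-\delta_n^{-1/10}).
$$
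For small $\delta_0$ we have, for all $n\geq0$,
$$
2\varepsilon_n<\delta_n^2,\qquad \varepsilon_{n+1}\le\varepsilon_n^3. \tag{4}
$$
The $n$-th layer of $\phi$ will oscillate at scale $\varepsilon_n$. Once it is switched on, it will equal $b_n(t)\,p_{s_n(t)}(x)$ near the origin.

## 3. The ODE

The slopes $s_n$ and amplitudes $b_n$ are defined by the triangular system
$$
\begin{aligned}
\dot s_n&=\sum_{j<n}b_j\,\mu(s_j)(s_n-s_j)^2, & s_n(1)&=\delta_n,\\
\dot b_n&=b_n\sum_{j<n}b_j\,(s_n-s_j)\big(\mu(s_n)-\mu(s_j)\big),\qquad & b_n(1)&=\delta_n^{-4}.
\end{aligned} \tag{5}
$$
Section 4 shows that these are the equations of an exact plane wave on the background formed by the layers $j<n$. By (3), that background has density $G_n\cdot x$ and velocity $D_nx$, where
$$
G_n=\sum_{j<n}b_j\,\nu(s_j),\qquad D_n=\sum_{j<n}b_j\,m(s_j)\,\nu(s_j)^T .
$$
Its Lagrangian coordinates are $M_nx$, where $\dot M_n=-M_nD_n$ and $M_n(1)=\mathrm{Id}$.

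**Lemma 1.** *If $\delta_0$ is small enough, there are times $0=t_0<t_1<\cdots$ tending to $1$ such that (5) has smooth solutions $(s_n,b_n)$ on $I_n=[t_n,1]$, with*
$$
|s_n|\le\tfrac12,\qquad 0<b_n\le\delta_n^{-4},\qquad s_n(t_n)=-\tfrac12\ \text{ if }n\ge1. \tag{6}
$$
*Moreover, for every $n\ge0$ the following hold on $I_{n+1}$:*

- (a) $s_n\ge\delta_n/2$ *and* $b_n\ge\delta_n^{-4}/2$;
- (b) $b_{n+1}\le\delta_{n+1}^{-4}\,e^{-1/(10\delta_n)}$ *wherever* $s_{n+1}\le-\frac14$;
- (c) $\|M_{n+1}^{\pm1}\|\le\delta_n^{-2}$.

*Proof.* The functions $s_0,b_0$ are constant. Suppose that the layers up to $n$ have been constructed and satisfy (6). Put $\delta=\delta_n$ and $I=[1-2\delta^2,1]$. Write $X\approx Y$ for $X=(1+O(\delta^{1/5}))Y$. All implied constants in this proof are absolute.

*Layer $n$ is almost constant on $I$.* As long as all slopes lie in $[-\frac12,\frac12]$, the layers $j<n$ contribute at most
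$$
\sum_{j<n}\delta_j^{-4}\le2\delta^{-4/5}
$$
in absolute value to any of the sums in (5). Hence $s_n$ and $\log b_n$ vary by $O(\delta^{6/5})$ on $I\cap I_n$, and there
$$
s_n\approx\delta,\qquad b_n\approx\delta^{-4}. \tag{7}
$$
Since $t_0=0$ and $s_n(t_n)=-\frac12$ for $n\geq1$, it follows that $t_n<1-2\delta^2$. So (7) holds on all of $I$.

*The next slope.* Solve for $s=s_{n+1}$ backward from $s(1)=\delta^5$. While $t\in I$ and $-\frac12\le s\le\delta/2$, we have $s_n-s\approx\delta-s\ge\delta/2$. Therefore
$$
\dot s=b_n\mu(s_n)(s_n-s)^2+O(\delta^{-4/5})\approx\delta^{-3}(\delta-s)^2, \tag{8}
$$
because the last expression is at least $\delta^{-1}/4$. Thus $s$ decreases as $t$ decreases, and
$$
\frac{d}{dt}(\delta-s)^{-1}\approx\delta^{-3}.
$$
The quantity $(\delta-s)^{-1}$ is positive, and it is $\approx\delta^{-1}$ at $t=1$. So this regime cannot last for a time $2\delta^2$. Hence $s$ reaches $-\frac12$ at some time $t_{n+1}\in(1-2\delta^2,1)$. Now (7) gives (a).

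*The next amplitude.* The function $b=b_{n+1}$ solves a linear equation on $I_{n+1}$ and is positive. Since $\mu'\ge\frac{12}{25}$ on $[-\frac12,\frac12]$, every term in its equation is nonnegative. Keeping only the term $j=n$ and using (7) and (8), we get
$$
\frac{\dot b}{b}\ge\frac{12}{25}\,b_n(s_n-s)^2\ge\frac{2\dot s}{5\delta}>0 .
$$
This completes (6) for $n+1$. If $s(t)\le-\frac14$, integration from $t$ to $1$ gives (b).

*The deformation.* With $S=\operatorname{diag}(\delta,1)$,
$$
SD_{n+1}S^{-1}=\sum_{j\le n}b_j\,\mu(s_j)\begin{pmatrix}s_j&\delta\\-s_j^2/\delta&-s_j\end{pmatrix}.
$$
The term $j=n$ is $O(\delta^{-2})$ by (7), and the others add up to $O(\delta^{-9/5})$. Since $|I_{n+1}|\le2\delta^2$, Grönwall's inequality gives $SM_{n+1}^{\pm1}S^{-1}=O(1)$. Hence $M_{n+1}^{\pm1}=O(\delta^{-1})$, which gives (c). ∎

From now on $\delta_0$ is fixed.

## 4. One layer

Fix three smooth functions:

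- $\zeta:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,-\frac13]$ and to $1$ on $[-\frac14,\infty)$;
- $\chi:\mathbb R^2\to[0,1]$, even, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$;
- $H:\mathbb R\to\mathbb R$, odd and $2\pi$-periodic, with $H(\theta)=\theta^3/6$ for $|\theta|\le1$.

Adding $w$ to a potential with density $G_n\cdot x$ and velocity $D_nx$ changes the source by
$$
R_n(w):=(\partial_t+D_nx\cdot\nabla)\Delta w+G_n\cdot Uw+Uw\cdot\nabla\Delta w .
$$
When $w$ vanishes near $t=t_n$, we extend $w$ and $R_n(w)$ by zero to earlier times.

**Proposition 2.** *There are functions $w_n^J\in C^\infty([0,1]\times\mathbb R^2)$, for all integers $n,J\ge1$, such that:*

- (i) $w_n^J$ *is supported in* $\{t>t_n,\ |x|<\varepsilon_{n-1}^2\}$;
- (ii) $w_n^J=\zeta(s_n)\,b_n\,p_{s_n}$ *for $t\in I_n$ and* $|x|\le\varepsilon_n^2$;
- (iii) *for each fixed $J$, we have $\|R_n(w_n^J)\|_{C^J([0,1]\times\mathbb R^2)}\le\varepsilon_n$ for all sufficiently large $n$.*

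*Proof.* We work on $I_n$, drop the index $n$ from $s,b,G,D,M,\varepsilon$, and write $m=m(s)$.

**Step 1. The plane wave.** Let $\xi=M^T\nu(\delta_n)$, so that $\dot\xi=-D^T\xi$. Put
$$
\gamma=\sum_{j<n}b_j\,\mu(s_j)(s-s_j),\qquad \kappa(t)=\exp\int_t^1\gamma,\qquad a=b/\kappa .
$$
By (3) and (5),
$$
\frac{d}{dt}\nu(s)+D^T\nu(s)=\sum_{j<n}b_j\,\mu(s_j)(s-s_j)\big[(s-s_j,0)+(s_j,1)\big]=\gamma\,\nu(s).
$$
So $\kappa\nu(s)$ solves the same linear equation as $\xi$, with the same value at $t=1$. Also
$$
\dot a/a=\dot b/b+\gamma=\mu(s)\sum_{j<n}b_j(s-s_j).
$$
Using (3) again, we conclude that
$$
\xi=\kappa\,\nu(s),\qquad m\cdot\xi=0,\qquad \dot a=-(m\cdot G)\,a. \tag{9}
$$

**Step 2. Tame sequences.** Consider sequences $f=(f_n)_{n\ge1}$ of smooth functions of $(t,y,\theta)\in I_n\times\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)$. They need not depend on all the variables. Call $f$ *tame* if
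$$
\sup_n\ \varepsilon_n^{\eta}\,\|f_n\|_{C^k}<\infty\qquad\text{for all }k\ge0\text{ and }\eta>0 .
$$
Sums, products and derivatives of tame sequences are tame, and so are their time integrals from $t_n$. The following constants are tame:
$$
\varepsilon_n,\qquad \delta_n^{-1}=|\log\varepsilon_n|^{10},\qquad \varepsilon_{n-1}^{-1}=\exp\big(|\log\varepsilon_n|^{1/5}\big).
$$

We claim that $s,m,G,M,\xi,|\xi|^{-2}$ and $a$ are tame. On $I_n$, all $s_j,b_j$ with $j\le n$ are bounded by $\delta_n^{-4}$. The sums in (5) have at most $n\le\delta_n^{-1}$ terms, and each derivative of $\mu$ is bounded. Differentiating (5) repeatedly therefore bounds the $k$-th derivatives of these $s_j,b_j$ by $C_k\delta_n^{-C_k}$, with $C_k$ independent of $j$ and $n$. So $s,b,m,G,D,\gamma$ and $|\nu(s)|^{-2}$ are tame.

By Lemma 1(c), both $M$ and $\kappa^{\pm1}=(|\xi|/|\nu(s)|)^{\pm1}$ are $O(\delta_n^{-1})$. The equations $\dot M=-MD$ and $\dot\kappa=-\gamma\kappa$ then show that they are tame. The claim follows from $\xi=\kappa\nu(s)$ and $a=b/\kappa$.

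**Step 3. The profile equation.** For a function $f(t,y,\theta)$ write
$$
f^\sharp(t,x)=f\big(t,\,Mx,\,\xi\cdot x/\varepsilon\big).
$$
The operator $\partial_t+Dx\cdot\nabla$ annihilates $Mx$, and hence also $\xi\cdot x=\nu(\delta_n)\cdot Mx$. Thus
$$
(\partial_t+Dx\cdot\nabla)f^\sharp=(\partial_tf)^\sharp,\qquad \varepsilon\nabla f^\sharp=(Zf)^\sharp,\qquad Z:=\xi\,\partial_\theta+\varepsilon M^T\nabla_y .
$$
We look for a layer of the form
$$
w=\varepsilon^3a\,|\xi|^{-2}\,W^\sharp. \tag{10}
$$
Then $\Delta w=\varepsilon a\,(AW)^\sharp$ and $Uw=\varepsilon a\,(BW)^\sharp$, where
$$
A=\frac{Z_1^2+Z_2^2}{|\xi|^2}=\partial_\theta^2+\varepsilon A',\qquad B=\frac{(Z_1Z_2,\,-Z_1^2)}{|\xi|^2}=m\,\partial_\theta^2+\varepsilon B'.
$$
Here $A'$ and $B'$ are linear combinations of the derivatives $\partial_\theta\partial_{y_i}$ and $\partial_{y_i}\partial_{y_l}$, with tame coefficients that depend only on $t$. By the equation for $a$ in (9),
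$$
R_n(w)=\varepsilon a\,\big[(\partial_t-m\cdot G)AW+G\cdot BW+a\,BW\cdot ZAW\big]^\sharp .
$$
The two terms $\mp(m\cdot G)\,\partial_\theta^2W$ cancel. Also $m\cdot Z=\varepsilon\,(Mm)\cdot\nabla_y$, because $m\cdot\xi=0$. This gives the exact identity
$$
R_n(w)=\varepsilon a\,\big[\partial_t\partial_\theta^2W+\varepsilon\,Q(W)\big]^\sharp, \tag{11}
$$
where
$$
Q(W)=(\partial_t-m\cdot G)A'W+G\cdot B'W+a\,B'W\cdot ZAW+a\,(\partial_\theta^2W)\,(Mm)\cdot\nabla_yAW .
$$

Each term of $Q$ is linear or quadratic in derivatives of $W$, has tame coefficients, and contains a $y$-derivative. We use only two consequences.

- **(Q1)** $Q(W)=0$ on any open set where $\nabla_yW=0$.
- **(Q2)** If $W$ is tame, so is $Q(W)$. If $W$, $\widetilde W$ and $\varepsilon^{-J}(W-\widetilde W)$ are tame, so is $\varepsilon^{-J}\big(Q(W)-Q(\widetilde W)\big)$.

**Step 4. The iteration.** Let $\langle f\rangle$ be the mean of $f$ in $\theta$. Let $Kf$ be the periodic solution of $\partial_\theta^2Kf=f-\langle f\rangle$ with mean zero. Both operations act only in $\theta$ and are bounded on every $C^k$. With $r=\varepsilon_{n-1}^3$, define
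$$
W^0=\zeta(s(t))\,\chi(y/r)\,H(\theta),\qquad W^{J}=W^0-\varepsilon\int_{t_n}^tKQ(W^{J-1})\,dt'. \tag{12}
$$
Let $w_n^J$ be given by (10) with $W=W^J$.

The sequence $W^0$ is tame by Step 2. By (Q2) and induction on $J$,
$$
W^J\ \text{ and }\ \varepsilon^{-J}(W^J-W^{J-1})\ \text{ are tame for each fixed }J\geq1. \tag{13}
$$
By (Q1) and induction on $J$, we have $W^J=W^0$ for $|y|<r$, and $W^J=0$ for $|y|>2r$. In the same way $W^J=0$ for $t$ near $t_n$, because $s(t_n)=-\frac12$.

Now use Lemma 1(c) and (4). On the support of $w_n^J$ we have $|Mx|\le2r$, and so
$$
|x|\le2r\,\delta_{n-1}^{-2}<\varepsilon_{n-1}^2 .
$$
This proves (i). If $|x|\le\varepsilon^2$, then $|Mx|\le\varepsilon/2<r$ and $|\xi\cdot x|\le2|Mx|\le\varepsilon$. Hence
$$
w_n^J=\zeta(s)\,a\,\frac{(\xi\cdot x)^3}{6|\xi|^2}=\zeta(s)\,b\,p_s(x),
$$
which proves (ii).

**Step 5. The error.** By (11) and (12), $R_n(w_n^J)=(f_1+f_2+f_3)^\sharp$, where
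$$
f_1=\varepsilon a\,\partial_t\partial_\theta^2W^0,\qquad f_2=\varepsilon^2a\,\big(Q(W^J)-Q(W^{J-1})\big),\qquad f_3=\varepsilon^2a\,\langle Q(W^{J-1})\rangle .
$$
Fix $J$.

- On the support of $f_1$ we have $s\le-\frac14$. Since $\delta_{n-1}^{-1}=|\log\varepsilon|^2$, Lemma 1(b) gives $a\le\kappa^{-1}\delta_n^{-4}\exp(-|\log\varepsilon|^2/10)$ there. This decays faster than every power of $\varepsilon$. By (9), each derivative of $a$ is $a$ times a tame function. Hence $\varepsilon^{-J-2}f_1$ is tame.
- By (13) and (Q2), $\varepsilon^{-J-2}f_2$ is tame.
- The sequence $\varepsilon^{-2}f_3$ is tame and does not depend on $\theta$.

Let $f$ be tame and let $\eta>0$. Since $M$ and $\xi$ are tame, the chain rule bounds the $C^J$ norm of $f^\sharp$ on $I_n\times\{|x|\le1\}$ by $O(\varepsilon^{-J-\eta})$. The bound improves to $O(\varepsilon^{-\eta})$ if $f$ does not depend on $\theta$. Taking $\eta=\frac12$ and using (i), we obtain
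$$
\|R_n(w_n^J)\|_{C^J}\le C_J\,\varepsilon_n^{3/2},
$$
with $C_J$ independent of $n$. This proves (iii). ∎

## 5. Proof of the theorem

**The solution.** Choose integers $1=n_1<n_2<\cdots$ such that, for each $J\ge2$, the bound (iii) holds for all $n\ge n_J$. Put $w_n=w_n^J$ for $n_J\le n<n_{J+1}$. Put also
$$
w_0=\chi(x)\,b_0\,p_{s_0}(x),
$$
which satisfies (ii) because $\zeta(s_0)=1$. Define
$$
\phi_n=\sum_{j\le n}w_j,\qquad \phi=\sum_{j\ge0}w_j .
$$
By (i), $\phi=\phi_n$ for $t\le t_{n+1}$. So $\phi$ is smooth on $[0,1)\times\mathbb R^2$ and vanishes for $|x|\ge2$. Define $\rho,u,P$ by (2).

**The source.** Let $j<n$. On $I_n\subset I_{j+1}$ we have $\zeta(s_j)=1$, by Lemma 1(a). So (ii) and (3) give
$$
\Delta\phi_{n-1}=G_n\cdot x,\qquad U\phi_{n-1}=D_nx\qquad\text{for }t\in I_n,\ |x|<\varepsilon_{n-1}^2 .
$$
This region contains the support of $w_n$. Hence $E(\phi_n)=E(\phi_{n-1})+R_n(w_n)$ everywhere. Thus, for $t<1$, the source $E(\phi)$ equals
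$$
F:=E(w_0)+\sum_{n\ge1}R_n(w_n).
$$
Every term is smooth on $[0,1]\times\mathbb R^2$ and vanishes for $|x|\ge2$. For each $k\ge2$ and all $n\ge n_k$ we have $\|R_n(w_n)\|_{C^k}\le\varepsilon_n$. The series therefore converges in every $C^k$, and $F\in C^\infty([0,1]\times\mathbb R^2)$.

**Blow-up.** By (ii) and (3), for $t<1$,
$$
\partial_2\rho(t,0)=\sum_{j:\,t_j\le t}\zeta(s_j)\,b_j,\qquad \partial_1u_1(t,0)=\sum_{j:\,t_j\le t}\zeta(s_j)\,b_j\,\frac{s_j^2}{1+s_j^2}.
$$
All terms are nonnegative. Keeping the term $j=n$ and using Lemma 1(a), we find
$$
\partial_2\rho(t,0)\ge\tfrac12\delta_n^{-4},\qquad \partial_1u_1(t,0)\ge\tfrac1{10}\delta_n^{-2}\qquad\text{for all }t\in[t_{n+1},1).
$$
Both limits follow.

**Uniqueness.** Let $(\tilde\rho,\tilde u)$ be a classical solution with the same datum and source, and put $\sigma=\tilde\rho-\rho$. Then
$$
\partial_t\sigma+\tilde u\cdot\nabla\sigma=-(\tilde u-u)\cdot\nabla\rho,\qquad \|\tilde u-u\|_{L^2}\le\|\sigma\|_{L^2}.
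$$
Multiply by $2\sigma\chi(x/L)$ and integrate. After an integration by parts, the transport term is $O(L^{-1}\|\tilde u\|_{L^\infty}\|\sigma\|_{L^2}^2)$. Letting $L\to\infty$ gives
$$
\|\sigma(t)\|_{L^2}^2\le2\int_0^t\|\nabla\rho\|_{L^\infty}\|\sigma\|_{L^2}^2\,dt'\qquad(t<1).
$$
By Grönwall's inequality, $\sigma=0$. ∎

## 6. Complements

These observations are not needed for the theorem. They recover the further properties recorded in [1, Remarks 1 and 2] and the main theorem of [2].

**Regularity at the blow-up time.** For fixed $J\geq2$, both $\Delta w_n^J$ and $Uw_n^J$ have the form $\varepsilon_nf^\sharp$ with $f$ tame. For every $\eta>0$, their $C^0$ norms are therefore $O(\varepsilon_n^{1-\eta})$ and their $C^1$ norms are $O(\varepsilon_n^{-\eta})$. By interpolation, their $C^{1-1/J}$ norms are at most $\delta_n$ for large $n$. Add this requirement to the choice of $n_J$. Then $\rho$ and $u$ extend to $C^\alpha([0,1]\times\mathbb R^2)$ for every $\alpha<1$. By (i), they are smooth away from the single point $(t,x)=(1,0)$.

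We also have $\int_0^1\|\nabla u\|_{L^\infty}\,dt=\infty$. Otherwise, differentiating (1) and applying Grönwall's inequality along trajectories would bound $\nabla\rho$.

**Starting from rest.** Multiply $\phi$ by a smooth function of $t$ that vanishes near $0$ and equals $1$ on $[\frac12,1]$. This changes the source only for $t\le\frac12$, where everything is smooth. So the theorem also holds with $\rho(0)=0$.

**The torus and other domains.** The profile $W^0$ is odd under $(y,\theta)\mapsto(-y,-\theta)$, and both $Q$ and $K$ preserve oddness. Hence $\rho$ and $F$ are odd in $x$. All of $\rho,u,P,F$ are supported inside $(-\pi,\pi)^2$, so their periodic extensions solve (1) on $\mathbb T^2$. After dividing $\rho$ and $F$ by $2\pi$ to match the normalization of [2], we obtain its main theorem.

Finally, (1) is invariant under translations and under $\phi\mapsto\lambda^3\phi(t,x/\lambda)$, $F\mapsto\lambda F(t,x/\lambda)$. The solution can therefore be placed inside any planar domain, with $u=0$ near the boundary.
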